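\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the spectral Tur\'an theorem for odd wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The join of a vertex and a cycle of length $2k$ is the odd wheel $W_{2k+1}$. For large $n$, Cioab\u{a}, Desai and Tait described the $n$-vertex $W_{2k+1}$-free graphs of largest spectral radius when $k\notin\{4,5\}$, and Zhang supplied the two missing cases. We give a short proof for every $k\ge2$, in which all $k\ge 3$ are treated alike. It uses no removal lemma, no stability theorem and no knowledge of the Tur\'an number of the wheel.
\end{abstract}

\section{Introduction}

For a graph $F$, write $\mathrm{ex}(n,F)$ for the largest size of an $F$-free graph on $n$ vertices, and $\mathrm{EX}(n,F)$ for the set of graphs attaining it. Replacing the number of edges by the \emph{spectral radius} $\lambda_1$, the largest adjacency eigenvalue, gives the quantity $\mathrm{spex}(n,F)$ and the set $\mathrm{SPEX}(n,F)$. Their systematic study goes back to Nikiforov \cite{N}.

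This paper concerns the \emph{odd wheel} $W_{2k+1}$, which consists of a $2k$-cycle (the \emph{rim}) and one further vertex (the \emph{hub}) adjacent to the whole rim. Its Tur\'an number was found by Dzido and Jastrz\c{e}bski \cite{DJ} for $k=2$, and by Yuan \cite{Y} for $k\ge3$ and large $n$. Zhao, Huang and Lin \cite{ZHL} solved the spectral problem with all wheels forbidden at once. For a single odd wheel, the answer is given by the following two theorems.

\begin{theorem}[Cioab\u{a}, Desai and Tait \cite{CDT}]\label{thm:two}
If $n$ is large enough, then every graph in $\mathrm{SPEX}(n,W_5)$ belongs to $\mathrm{EX}(n,W_5)$.
\end{theorem}

Let $\mathcal U_{k,p}$ be the set of $p$-vertex graphs that contain no path on $2k-1$ vertices and in which all degrees equal $k-1$, except possibly for one degree equal to $k-2$.

\begin{theorem}[Cioab\u{a}, Desai and Tait \cite{CDT}; Zhang \cite{Z} for $k\in\{4,5\}$]\label{thm:main}
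Fix $k\ge3$, let $n$ be large enough, and let $G\in\mathrm{SPEX}(n,W_{2k+1})$. Then $V(G)$ has a partition $L\sqcup R$ with $|L|=\frac n2+s$, $|R|=\frac n2-s$ and $|s|\le1$, such that every vertex of $L$ is adjacent to every vertex of $R$, the graph $G[L]$ lies in $\mathcal U_{k,|L|}$, and $G[R]$ has exactly one edge.
\end{theorem}

The proof in \cite{CDT} obtains an approximate bipartition from the triangle removal lemma and F\"uredi's stability theorem. It cleans this partition with the help of the Tur\'an number of the wheel, and then reaches the exact structure through a sequence of local modifications. Zhang \cite{Z} builds on these lemmas and adds separate arguments for $k=4$ and $k=5$.

We prove both theorems from scratch, with three simplifications. First, the bipartition is read off from the neighborhood of one vertex, and the eigenvector is shown to be almost constant \emph{before} any cleaning. After that, the cleaning is immediate. Second, one identity (Lemma \ref{lem:identity}) accounts for every edge inside a part and every missing edge between the parts, and so replaces all the later modifications. Third, we count the edges inside the parts only up to $o(n)$. The Erd\H{o}s--Gallai theorem then applies, and no value $k\geq 3$ is exceptional.

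Several ingredients are borrowed. Expanding $\lambda_1^2$ at a vertex of largest eigenvector entry is a standard device; see Zhai and Lin \cite{ZL} for its use with books and theta graphs. Li, Feng and Peng \cite{LFP} earlier eliminated the removal lemma, by another method, from the corresponding theorem for friendship graphs \cite{CFTZ}. The vertex replacement in Lemma \ref{lem:entries} is a form of Zykov symmetrization, used in \cite{CFTZ,CDT}. Building a rim from paths on the opposite side, as in Lemma \ref{lem:wheel}, is an idea used in \cite{CDT,Z}. The shape of the construction in Lemma \ref{lem:lower} comes from \cite{Y}, and Lemma \ref{lem:identity} is an exact version of the quotient matrix bound \cite[Theorem 4.4]{T}.

\subsection*{Organization and notation}
Section \ref{sec:background} collects the tools, and Section \ref{sec:structure} contains the part of the argument common to all $k\ge2$. Theorems \ref{thm:two} and \ref{thm:main} are proved in Sections \ref{sec:two} and \ref{sec:main}. Section \ref{sec:sizes}, which neither theorem needs, recovers the finer information on $|L|$ given in \cite{CDT}.

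For a vertex set $U$, we write $e(U)$ for the number of edges inside $U$, $d_U(v)$ for the number of neighbors of $v$ in $U$, and $x(U)=\sum_{u\in U}x_u$ for a vector $x$. The path on $\ell$ vertices is $P_\ell$, and a single vertex counts as a path. Throughout, $k$ is fixed and $n$ is large. Every $o(\cdot)$ term is bounded by a function of $k$ and $n$ alone, so estimates are uniform over the vertices.

\section{Background Lemmas}\label{sec:background}

We use the Rayleigh principle and the Perron--Frobenius theorem freely. In particular, a connected graph has a positive eigenvector for $\lambda_1$, and its proper subgraphs have strictly smaller spectral radius. The only other results we quote are the following two.

\begin{lemma}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{lem:KST}
A $K_{k,k}$-free graph on at most $n$ vertices has $O(n^{2-1/k})$ edges.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Gallai \cite{EG}]\label{lem:EG}
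For $\ell\ge2$, a $P_\ell$-free graph on $N$ vertices has at most $(\ell-2)N/2$ edges.
\end{lemma}

In a $W_{2k+1}$-free graph no neighborhood contains $C_{2k}$, so none contains $K_{k,k}$. Hence, in such a graph on $n$ vertices,
\begin{equation}\label{eq:sparse}
e(N(v))=o(n^2)\qquad\text{for every vertex }v.
\end{equation}

The next lemma compares a graph with the join of an $a$-regular and a $b$-regular graph.

\begin{lemma}\label{lem:identity}
Let $y$ be a positive eigenvector, with eigenvalue $\rho$, of a graph whose vertex set is partitioned into nonempty sets $L$ and $R$. For real $a,b$, put
\begin{align*}
E_L&=\sum_{v\in L}(d_L(v)-a)y_v-\sum_{v\in R}(|L|-d_L(v))y_v,\\
E_R&=\sum_{v\in R}(d_R(v)-b)y_v-\sum_{v\in L}(|R|-d_R(v))y_v.
\end{align*}
Then
\[
(\rho-a)(\rho-b)=|L||R|+\frac{\rho-b}{y(L)}E_L+\frac{|L|}{y(L)}E_R .
\]
\end{lemma}

\begin{proof}
Summing the eigenvalue equation over $L$ gives $\rho\,y(L)=\sum_v d_L(v)y_v$, and similarly for $R$. That is,
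\[
(\rho-a)\,y(L)=|L|\,y(R)+E_L,\qquad(\rho-b)\,y(R)=|R|\,y(L)+E_R .
\]
Multiply the first equation by $(\rho-b)/y(L)$ and substitute the second.
\end{proof}

\section{Structural results for extremal graphs}\label{sec:structure}

From now on $k\ge2$, $G\in\mathrm{SPEX}(n,W_{2k+1})$ and $\lambda=\lambda_1(G)$. We begin with a construction. Call an integer $p$ \emph{admissible} if $|p-\frac n2|\le1$ and $(k-1)p$ is even.

\begin{lemma}\label{lem:lower}
For each admissible $p$ there is an $n$-vertex $W_{2k+1}$-free graph $H_p$ whose spectral radius $\rho$ satisfies
\begin{equation}\label{eq:cubic}
\rho(\rho-k+1)=p(n-p)+\frac{2p}{\rho-1}=p(n-p)+2+o(1).
\end{equation}
Consequently $\lambda>n/2$ and
\begin{equation}\label{eq:lower}
\lambda(\lambda-k+1)\ge\frac{n^2}4+1-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $k$ is odd or $p$ is even, some $j\in\{0,\dots,k-1\}$ satisfies $2j\equiv-p\pmod k$. Then $k$ divides $p-j(2k-2)$, so a set $L$ of $p$ vertices can be tiled by $j$ copies of $K_{k-1,k-1}$ and some copies of $K_k$. This graph is $(k-1)$-regular, and its components have at most $2k-2$ vertices. Let $H_p$ be its join with a set $R$ of $n-p$ vertices spanning a single edge $uw$.

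A wheel with hub in $R$ would have at most one rim vertex in $R$, and hence a $P_{2k-1}$ in $L$. A wheel with hub in $L$ would have at most $k-1$ rim vertices in $L$ and at least $k+1$ in $R$, and hence at least two rim edges in $R$. So $H_p$ is $W_{2k+1}$-free.

All degrees of $H_p$ are $\frac n2+O(1)$, and therefore so is $\rho$. Let $y$ be a positive eigenvector. Adding the eigenvalue equations at $u$ and $w$ gives $y_u+y_w=2y(L)/(\rho-1)$. In Lemma \ref{lem:identity} with $(a,b)=(k-1,0)$ we have $E_L=0$ and $E_R=y_u+y_w$, and \eqref{eq:cubic} follows.

Finally, some even $p$ is admissible, and $p(n-p)\ge\frac{n^2}4-1$. As $\lambda\ge\rho>k$, we obtain \eqref{eq:lower}, which implies $\lambda>n/2$.
\end{proof}

The graph $G$ is connected. Otherwise we could join a component of largest spectral radius to another component by one edge. This increases $\lambda_1$, and it creates no wheel because a wheel has no bridge.

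Let $x$ be the positive eigenvector of $G$ with largest entry $x_z=1$. Put $S=N(z)$ and $T=V(G)\setminus S$, so that $x(S)=\lambda$. This partition is already almost the right one.

\begin{lemma}\label{lem:cut}
Each of $\lambda$, $|S|$ and $|T|$ equals $\frac n2+o(n)$, and only $o(n^2)$ pairs in $S\times T$ are nonadjacent.
\end{lemma}

\begin{proof}
Let $e(S,T)$ be the number of edges between $S$ and $T$. By \eqref{eq:sparse},
\[
\frac{n^2}4<\lambda^2=\sum_{u\in S}\lambda x_u\le\sum_{u\in S}d(u)=2e(S)+e(S,T)=e(S,T)+o(n^2).
\]
All the claims follow, since $e(S,T)\le|S||T|\le n^2/4$.
\end{proof}

\begin{lemma}\label{lem:entries}
Every vertex $v$ has $x_v=1-o(1)$.
\end{lemma}

\begin{proof}
Let $S'$ consist of the vertices of $S\setminus\{v\}$ with at most $n/(10k)$ non-neighbors in $T$. By Lemma \ref{lem:cut}, $|S\setminus S'|=o(n)$, so $x(S')=\lambda-o(n)$. Form $G'$ from $G$ by changing the neighborhood of $v$ to $S'$.

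A copy $W$ of $W_{2k+1}$ in $G'$ must contain $v$. The at most $2k$ neighbors of $v$ in $W$ lie in $S'$, so they have at least $|T|-n/5>2k+1$ common neighbors in $G$. Replacing $v$ by one of these outside $W$ gives a copy of $W_{2k+1}$ in $G$, which is impossible. Thus $G'$ is $W_{2k+1}$-free, and $\lambda_1(G')\le\lambda$. By the Rayleigh principle for the adjacency matrices,
\[
0\ge x^{\mathsf T}\big(A(G')-A(G)\big)x=2x_v\big(x(S')-\lambda x_v\big).
\]
Hence $x_v\ge x(S')/\lambda=1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:partition}
There is a partition $V(G)=L\sqcup R$ into parts of size $\frac n2+o(n)$ such that every vertex is adjacent to all but $o(n)$ vertices of the other part.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, the neighborhood of any vertex $v$ spans at least $d_S(v)d_T(v)-o(n^2)$ edges. So \eqref{eq:sparse} gives $\min\{d_S(v),d_T(v)\}=o(n)$. On the other hand, $d(v)\ge\lambda x_v=\frac n2-o(n)$ by Lemma \ref{lem:entries}.

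Let $L=\{v:d_S(v)\le d_T(v)\}$ and $R=V(G)\setminus L$. Then a vertex of $L$ has $o(n)$ neighbors in $S$ and misses only $o(n)$ vertices of $T$. The same holds for $R$ with $S$ and $T$ exchanged. In particular, each vertex of $(S\cap R)\cup(T\cap L)$ lies in $\frac n2-o(n)$ nonadjacent pairs of $S\times T$, so there are only $o(n)$ such vertices. Thus $L$ and $R$ differ from $S$ and $T$, respectively, in $o(n)$ vertices, and the lemma follows.
\end{proof}

Fix this partition and write $|L|=\frac n2+s$ and $|R|=\frac n2-s$. Let $m$ be the number of nonadjacent pairs in $L\times R$. The \emph{internal degree} of a vertex is its number of neighbors in its own part.

\begin{lemma}\label{lem:wheel}
Let $1\le t\le k$, and let $v_1,\dots,v_t$ be distinct neighbors of a vertex $v$ in its own part. Let $C$ be the set of common neighbors of $v,v_1,\dots,v_t$ in the other part. Then $C$ contains all but $o(n)$ vertices of that part, and $G[C]$ does not contain $t$ vertex-disjoint paths with at least $2k-t$ vertices in total. In particular, all internal degrees are at most $k-1$.
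\end{lemma}

\begin{proof}
The size of $C$ comes from Lemma \ref{lem:partition}. Suppose that such paths $Q_1,\dots,Q_t$ exist. Since $t\le2k-t$, we may shorten them, keeping each nonempty, until they have exactly $2k-t$ vertices. Then $v_1Q_1v_2Q_2\cdots v_tQ_tv_1$ is a $2k$-cycle in $N(v)$, a contradiction. For the last statement, take $t=k$ and let the paths be single vertices.
\end{proof}

We end the section with the formula that drives both proofs.

\begin{lemma}\label{lem:formula}
For $a,b\in\{0,\dots,k-1\}$,
\[
(\lambda-a)(\lambda-b)=\frac{n^2}4-s^2-(2+o(1))m+\sum_{v\in L}(1+o(1))(d_L(v)-a)+\sum_{v\in R}(1+o(1))(d_R(v)-b).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:identity} to $x$. By Lemmas \ref{lem:cut}--\ref{lem:partition}, every entry $x_v$ and both ratios $(\lambda-b)/x(L)$ and $|L|/x(L)$ are $1+o(1)$. Each nonadjacent pair of $L\times R$ is counted once in $E_L$ and once in $E_R$.
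\end{proof}

\section{The proof of Theorem \ref{thm:two}}\label{sec:two}

Let $k=2$. By Lemma \ref{lem:wheel}, the edges inside each part form a matching. The join of two graphs of maximum degree at most $1$ is $W_5$-free, since each neighborhood induces a subgraph of a union of triangles sharing one vertex. Adding an edge to $G$ increases $\lambda_1$, so $m=0$ and the two matchings leave a total of $D\le2$ vertices uncovered. Hence
\[
e(G)=\frac{n^2}4-s^2+\frac{n-D}2,\qquad(\lambda-1)^2=\frac{n^2}4-s^2-D+o(1),
\]
the second equation being Lemma \ref{lem:formula} with $a=b=1$.

Every $n$-vertex $W_5$-free graph has average degree at most $\lambda$. Using $n(\lambda-1)\le(\lambda-1)^2+n^2/4$, we get
\begin{equation}\label{eq:two}
\mathrm{ex}(n,W_5)\le\frac{n\lambda}2\le\frac{n^2}4+\frac n2-\frac{s^2+D}2+o(1)=e(G)+\frac{s^2}2+o(1).
\end{equation}
Placing a maximum matching in each side of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ shows that $\mathrm{ex}(n,W_5)\ge\frac{n^2}4+\frac n2-1$. So \eqref{eq:two} gives $s^2\le2+o(1)$, and $|s|\le1$ because $2s$ is an integer. Now \eqref{eq:two} yields $\mathrm{ex}(n,W_5)<e(G)+1$, that is, $G\in\mathrm{EX}(n,W_5)$. \qed

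\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Let $k\ge3$. We first note that a single vertex of large internal degree makes the opposite part sparse.

\begin{lemma}\label{lem:opposite}
Let $1\le t\le k-1$ and $2\le\ell\le k$ satisfy $t(\ell+1)\ge2k$. If one part contains a vertex of internal degree at least $t$, then the other part spans at most $(\ell-2)\frac n4+o(n)$ edges.
\end{lemma}

\begin{proof}
Take $C$ as in Lemma \ref{lem:wheel}. Since $t\ell\ge2k-t$, a maximal family of disjoint copies of $P_\ell$ in $G[C]$ has fewer than $t$ members. From the part containing $C$, delete these paths and the $o(n)$ vertices outside $C$. This removes only $o(n)$ edges of the part, because internal degrees are bounded. What remains is $P_\ell$-free, so Lemma \ref{lem:EG} applies.
\end{proof}

Let $a$ and $b$ be the maximum degrees of $G[L]$ and $G[R]$. Lemmas \ref{lem:partition}--\ref{lem:formula} are symmetric in the two parts, so we may assume $k-1\ge a\ge b$. Lemma \ref{lem:formula} and \eqref{eq:lower} give
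\[
\lambda(\lambda-a-b)\le(\lambda-a)(\lambda-b)\le\frac{n^2}4<\lambda(\lambda-k+1),
\]
and therefore
\begin{equation}\label{eq:degrees}
a+b\ge k.
\end{equation}
Lemma \ref{lem:formula} with both parameters equal to $0$ gives $\lambda^2\le\frac{n^2}4+(2+o(1))(e(L)+e(R))$. Since $\lambda^2>\frac{n^2}4+(k-1)\frac n2$ by Lemma \ref{lem:lower}, we also have
\begin{equation}\label{eq:edges}
e(L)+e(R)\ge(k-1)\frac n4-o(n).
\end{equation}

\begin{lemma}\label{lem:oneedge}
The part $R$ spans exactly one edge.
\end{lemma}

\begin{proof}
By \eqref{eq:degrees} we have $b\ge1$ and $a\ge k/2$. Suppose that $b\ge2$. Lemma \ref{lem:opposite} with $(t,\ell)=(2,k-1)$ and with $(t,\ell)=(a,3)$ gives
\[
e(L)\le(k-3)\frac n4+o(n)\qquad\text{and}\qquad e(R)\le\frac n4+o(n),
\]
contrary to \eqref{eq:edges}. Hence $b=1$ and $a=k-1$.

As $3(k-1)\ge2k$, Lemma \ref{lem:opposite} with $(t,\ell)=(k-1,2)$ now gives $e(R)=o(n)$. By \eqref{eq:edges}, all but $o(n)$ vertices of $L$ have internal degree $k-1$.

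Suppose that $R$ spans two edges; they are disjoint since $b=1$. Only $o(n)$ vertices of $L$ miss one of their four ends, and these vertices have only $o(n)$ neighbors in $L$. So some $v\in L$ has $k-1$ neighbors in $L$ which, like $v$ itself, are adjacent to all four ends. The corresponding set $C$ contains the two edges and $k-3$ further vertices. These form $k-1$ disjoint paths with $k+1=2k-(k-1)$ vertices, contrary to Lemma \ref{lem:wheel}.
\end{proof}

Put $D=\sum_{v\in L}(k-1-d_L(v))$, a sum of nonnegative integers. By Lemma \ref{lem:oneedge} and Lemma \ref{lem:formula} with parameters $k-1$ and $0$,
\begin{equation}\label{eq:final}
\lambda(\lambda-k+1)=\frac{n^2}4+2+o(1)-s^2-(2+o(1))m-(1+o(1))D.
\end{equation}
Comparing with \eqref{eq:lower}, we find
\[
s^2+(2+o(1))m+(1+o(1))D\le1+o(1).
\]
Since $m$, $D$ and $2s$ are integers, this forces $m=0$, $D\le1$ and $|s|\le1$. So $L$ is completely joined to $R$, and all degrees in $G[L]$ equal $k-1$, except possibly for one equal to $k-2$. Finally, apply Lemma \ref{lem:wheel} with $t=1$ to the edge in $R$. Here $C=L$, so $G[L]$ contains no $P_{2k-1}$. Thus $G[L]\in\mathcal U_{k,|L|}$, and Theorem \ref{thm:main} is proved. \qed

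\section{The sizes of $|L|$ and $|R|$ in Theorem \ref{thm:main}}\label{sec:sizes}

The same formulas give the part sizes found in \cite[Section 6]{CDT}.

\begin{proposition}
In Theorem \ref{thm:main}, if $k$ is odd then $|L|=\lceil n/2\rceil$. If $k$ is even and $n\not\equiv2\pmod4$, then $|L|$ is the even integer nearest to $n/2$. If $k$ is even and $n\equiv2\pmod4$, then $|L|\in\{\frac n2,\frac n2+1\}$.
\end{proposition}

\begin{proof}
Note that $D\equiv(k-1)|L|\pmod2$, so $D=0$ exactly when $|L|$ is admissible. Comparing \eqref{eq:final} with \eqref{eq:cubic} gives $s^2+D\le(p-\frac n2)^2+o(1)$ for every admissible $p$. Unless $k$ is even and $n\equiv2\pmod4$, some admissible $p$ is within $\frac12$ of $\frac n2$. Then $D=0$, and $|L|$ is an admissible integer nearest to $\frac n2$.

In every case, it remains only to exclude $|L|<|R|$ when $|L|$ and $|R|$ are both admissible. Then $D=0$, so the computation of \eqref{eq:cubic} applies to $G$ and gives
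\[
\lambda(\lambda-k+1)-\frac{2|L|}{\lambda-1}=|L||R|.
\]
The spectral radius of $H_{|R|}$ satisfies the same equation with $2|R|$ in place of $2|L|$. The left side increases with $\lambda$ for $\lambda>k$, so $\lambda_1(H_{|R|})>\lambda$, a contradiction.
\end{proof}

\section{Conclusion}

For $k\ge3$, the extremality of $G$ was used in the proof of Theorem \ref{thm:main} only for the lower bound \eqref{eq:lower}, for connectedness, and for the replacement of one vertex in Lemma \ref{lem:entries}. Everything else follows from Lemma \ref{lem:identity} and the absence of a wheel.

When $k\geq4$ is even and $n\equiv2\pmod4$, Zhang \cite{Z} goes beyond Theorem \ref{thm:main}: he shows that $|L|=n/2$ and identifies the graphs $G[L]$ that occur. That refinement depends on terms hidden in the $o(1)$ of \eqref{eq:final}, and we have not reproved it. Nor have we tracked how large $n$ must be in terms of $k$. This question, raised in \cite{CDT}, should be easier to approach without the removal lemma.

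\end{document}
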